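\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\PD}{PD}

\title{The stable genus of homology classes in 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freedman and Kirby, and later Bohr, decided when a characteristic homology class of a 4--manifold is represented by an embedded sphere after adding copies of $S^2\times S^2$. We determine the minimal genus, in this stable sense, of every class in every closed oriented 4--manifold. It equals the minimal genus of a singular representative or exceeds it by one. The two cases are distinguished by explicit obstructions, which come from a twisted spin bordism group of surfaces. In particular, we prove a conjecture of Bohr on spherically characteristic classes. For classes with a spherical dual we also study how many stabilisations are needed.
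\end{abstract}

\section{Introduction and statement of results}

Every second homology class of an oriented 4--manifold $X$ is carried by an embedded surface, but the least genus of such a surface is known for very few manifolds. The problem becomes more accessible if $X$ may be replaced by $X_k=X\#k(S^2\times S^2)$ with $k$ large, since the lower bounds from gauge theory then disappear. We regard $H_2(X;\Z)$ as a subgroup of $H_2(X_k;\Z)$ and define the \emph{stable genus} $g_s(\xi)$ of $\xi\in H_2(X;\Z)$ as the least genus of a connected surface which is embedded in some $X_k$ and represents $\xi$.

A class of stable genus zero is \emph{spherical}, that is, it comes from $\pi_2(X)$. If the class is also \emph{characteristic}, so that its Poincar\'e dual reduces to $w_2(X)$, there is exactly one further condition.

\begin{thm}[Kervaire--Milnor, Freedman--Kirby, Bohr]\label{old}
A characteristic spherical class $\xi\in H_2(X;\Z)$ has stable genus zero if and only if $\xi\cdot\xi\equiv\sign(X)\bmod 16$.
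\end{thm}

Necessity was proved in \cite{KeM}. Sufficiency was proved in \cite{FK} for simply connected manifolds and in \cite{B1} in general.

To describe what is known about other classes, put $\Pi=\pi_1(X)$. A class $\xi$ is \emph{spherically characteristic} if $\xi\cdot x\equiv x\cdot x\bmod 2$ for all spherical classes $x$, and \emph{ordinary} otherwise. In the first case $w_2(X)+\PD(\xi)$ is the pullback of a unique class
\[
w=w(\xi)\in H^2(\Pi;\Z_2),
\]
and $\xi$ is characteristic exactly when $w=0$. A \emph{spherical dual} of $\xi$ is a spherical class $\omega$ with $\omega\cdot\xi=1$. An embedded surface is \emph{$\pi_1$--null} if its fundamental group maps trivially to $\Pi$.

\begin{thm}[Bohr \cite{B2}]\label{bohr}
Ordinary spherical classes have stable genus zero. Among the spherically characteristic spherical classes with $w\neq0$, some are not represented by a $\pi_1$--null surface in any $X_k$. Those which are so represented, and which have a spherical dual, have stable genus zero.
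\end{thm}

The obstruction to finding a $\pi_1$--null surface is described in \cite{B2} in terms of bordism groups of 4--manifolds. In \cite{B3}, Bohr conjectured that the spherical dual in the last statement is unnecessary, and proved this when $w$ is non--zero on a subgroup of order two.

In this paper we remove both hypotheses of Theorem~\ref{old}. A non--spherical class needs a surface of positive genus even if singularities are allowed. We therefore start from an arbitrary map of a surface, and ask for an embedding with the same homology class and the same effect on fundamental groups.

\begin{defn}
Let $\Sigma$ be a closed, connected and oriented surface. An embedding $e\colon\Sigma\to X_k$ \emph{realises} a map $f\colon\Sigma\to X$ if $e_*[\Sigma]=f_*[\Sigma]$ and the homomorphisms $\pi_1(\Sigma)\to\Pi$ induced by $e$ and $f$ are conjugate. If such an $e$ exists for some $k$, we call $f$ \emph{stably realisable}.
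\end{defn}

We need one invariant, which was introduced for spheres in \cite{B1}. Suppose that $f$ is a generic immersion. For each double point $x$, let $\gamma_x$ be the image of a path in $\Sigma$ joining the two preimages of $x$. The \emph{stable self intersection number} of $f$ is
\[
\mu_s(f)=\sum_x[\gamma_x]\in H_1(\Pi;\Z_2)/f_*H_1(\Sigma;\Z_2).
\]
It can be read off from intersection numbers in double coverings (Lemma~\ref{cover}), and so it is defined for all maps. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a closed, connected and oriented smooth 4--manifold, let $f\colon\Sigma\to X$ be a map of a surface of genus $g$, and put $\xi=f_*[\Sigma]$.
\begin{enumerate}
\item If $\xi$ is ordinary, then $f$ is stably realisable.
\item If $\xi$ is characteristic, then $f$ is stably realisable if and only if
\[
\xi\cdot\xi\equiv\sign(X)\bmod 16
\]
or the rank of $f_*\colon H_1(\Sigma;\Z_2)\to H_1(X;\Z_2)$ is less than $g$.
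\item If $\xi$ is spherically characteristic and $w\neq0$, then $f$ is stably realisable if and only if $\mu_s(f)$ is represented by an element of the subgroup
\[
w\cap H_3(\Pi;\Z)\subset H_1(\Pi;\Z_2).
\]
\end{enumerate}
\end{thm}

Theorem~\ref{old} is the case $g=0$ of the second statement. Now let $g_0(\xi)$ be the least genus of a connected surface which admits a map to $X$ representing $\xi$. By Hopf's exact sequence, this number depends only on the image of $\xi$ in $H_2(\Pi;\Z)$.

\begin{thm}\label{genus}
Every class $\xi\in H_2(X;\Z)$ satisfies
\[
g_0(\xi)\le g_s(\xi)\le g_0(\xi)+1.
\]
The lower value is taken if and only if some map of genus $g_0(\xi)$ representing $\xi$ satisfies the condition of Theorem~\ref{main}. For each value of $g_0$, both cases occur.
\end{thm}

We compute $g_s$ explicitly for all products of a surface with $S^2$ in Example~\ref{ruled}. There are two further consequences. The first settles Bohr's conjecture.

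\begin{cor}\label{conj}
A non--characteristic class which is represented by a $\pi_1$--null surface in some $X_k$ has stable genus zero.
\end{cor}

\begin{cor}\label{htpy}
The function $g_s$ is invariant under orientation preserving homotopy equivalences of smooth 4--manifolds.
\end{cor}

Theorem~\ref{main} does not say how large $k$ has to be. For ordinary classes with a spherical dual there is a best possible answer.

\begin{thm}\label{one}
If $\xi$ is ordinary and has a spherical dual, then every map representing $\xi$ is realised by an embedding in $X\#(S^2\times S^2)$.
\end{thm}

If either hypothesis is dropped, the number of stabilisations is unbounded, even on a fixed simply connected manifold. For locally flat embeddings and good fundamental groups, however, a spherical dual alone gives a bound (Theorem~\ref{destab}). For spheres in simply connected indefinite manifolds, Theorem~\ref{one} goes back to Wall \cite{Wa}.

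Our results should be distinguished from those of Schneiderman and Teichner \cite{ST} and of Kasprowski, Powell, Ray and Teichner \cite{KPRT}. Those authors fix a homotopy class, and meet obstructions with values in quotients of group rings. We allow the homotopy class to change, and most of these obstructions can then be removed. Work on a fixed homology class, from Lee and Wilczy\'nski \cite{LW} to the recent papers \cite{COP,Pe,Zh}, has mainly concerned simply connected manifolds.

The proof of Theorem~\ref{main} uses bordism of surfaces in place of the bordism of 4--manifolds used in \cite{B1,B2}. A surface representing a spherically characteristic class inherits a spin structure twisted by $w$, as in the work of Kirby and Taylor \cite{KT} for $w=0$. We show that a map is stably realisable precisely when it carries a structure in the same bordism class. To do so, we carry out the handles of a 3--dimensional bordism inside $X_k$. The 2--handles are treated by the method of Freedman and Kirby \cite{FK}; spin structures on 3--manifolds are used to guide ambient surgery in a similar way in \cite{Su}.

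Section~\ref{disks} contains the surgery constructions, and Section~\ref{bordism} the computation of the bordism group. Theorems~\ref{main} and~\ref{genus} and their corollaries are proved in Section~\ref{proofs}, and Theorem~\ref{one} in Section~\ref{number}. The last section treats topological manifolds. Until then all manifolds and embeddings are smooth. The manifolds $X$ and $\Sigma$ are always closed, connected and oriented.

\section{Self intersections and compressing disks}\label{disks}

The aim of this section is a criterion for compressing an embedded surface after stabilisation. We begin with the homological description of $\mu_s$.

\begin{lem}\label{cover}
Let $f\colon\Sigma\to X$ be a generic immersion and let $a\in H^1(X;\Z_2)$ be a non--zero class with $f^*a=0$. If $f'$ and $f''$ are the two lifts of $f$ to the double covering defined by $a$, then
\[
\langle a,\mu_s(f)\rangle\equiv\tfrac12\,f'\cdot f''\bmod 2.
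\]
In particular, $\mu_s(f)$ depends only on the homotopy class of $f$.
\end{lem}

\begin{proof}
A double point $x$ with $\langle a,\gamma_x\rangle=1$ gives two intersection points of $f'$ with $f''$, both with the sign of $x$. The other double points give none. The classes $a$ with $f^*a=0$ form the dual space of $H_1(\Pi;\Z_2)/f_*H_1(\Sigma;\Z_2)$, so these numbers determine $\mu_s(f)$.
\end{proof}

Let $K$ be the 4--skeleton of a $K(\Pi,1)$, and let $u\colon X\to K$ induce the identity of $\Pi$. We also write $u$ for its composition with the collapse map $X_k\to X$. Since $\pi_2(K)=0$, an embedding $e$ realises $f$ if and only if $e_*[\Sigma]=f_*[\Sigma]$ and $ue\simeq uf$.

Disks in $X$ may be singular unless we say otherwise. If a circle $c$ bounds a disk $D$ and $\tau$ is a framing of $TX|_c$, we write $w_2(D,\tau)\in\Z_2$ for the obstruction to extending $\tau$ over $D$. A normal framing of $c$ is always completed to a framing of $TX|_c$ by the tangent vector. With this convention, the normal framing which an embedded disk induces on its boundary has $w_2(D,\tau)=1$, because the tangent vector turns once.

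\begin{lem}\label{surgery}
Let $f\colon\Sigma\to X$ be a map and let $c\subset X\setminus f(\Sigma)$ be an embedded circle with normal framing $\tau$. Suppose that $c$ bounds a disk $D$ with $D\cdot f=0$ and $w_2(D,\tau)=1$. Then the result of surgery on $c$ can be identified with $X_1$ in such a way that the homology class of $f$ and the homotopy class of $uf$ are unchanged.
\end{lem}

\begin{proof}
Make $D$ a generic immersion and push its double points off the boundary. This is a homotopy relative to $c$, so we may assume that $D$ is embedded. Let $B$ be a ball neighbourhood of $D$. The surgery replaces $c\times D^3$ by $D^2\times S^2$ and turns $B$ into a punctured $S^2$--bundle $B'$ over $S^2$. A basis of $H_2(B';\Z)$ consists of the fibre $\{0\}\times S^2$ and the sphere $S$ obtained by capping off $D$ with a disk $D^2\times\{p\}$. The framing $\tau$ extends over neither half of $S$, so $w_2$ vanishes on $S$. Hence $B'$ is a punctured $S^2\times S^2$.

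The map $f$ has intersection number zero with both basis elements, so its class has no component in $H_2(B';\Z)$. Moreover, collapsing $B$ before the surgery and collapsing $B'$ after it give the same map $\Sigma\to X/B\simeq X$. The lemma follows.
\end{proof}

Now let $F\subset X$ be an embedded closed oriented surface, and let $C\subset F$ be a simple closed curve bounding a disk $D$ in $X$. Along $C$, choose a framing $(t,v)$ of $TF$ with $t$ tangent to $C$, and a framing $(n,n')$ of the normal bundle of $F$. Push $C$ off $F$ in the direction $n$, and let $D_n$ be the union of $D$ with the trace of this push.

\begin{defn}
We put
\[
q(C,D)=1+w_2\bigl(D,(t,v,n,n')\bigr)+D_n\cdot F\in\Z_2.
\]
\end{defn}

Adding a twist to $(n,n')$ changes the second term by $1$ and the integer $D_n\cdot F$ by $\pm1$. Hence $q(C,D)$ does not depend on $n$, and we can always arrange that $D_n\cdot F=0$. Tubing $D$ into a sphere with homology class $x$ changes $q$ by
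\begin{equation}\label{change}
x\cdot x+x\cdot[F].
\end{equation}
If $D$ is embedded and leaves $F$ in the direction $n$, then $1+w_2(D,(t,v,n,n'))$ is the mod 2 obstruction to extending $v$ to a normal field of $D$. So $q$ is the quantity used in \cite{FK}.

\begin{lem}\label{compress}
Let $W$ be obtained from $F\times I$ by attaching 2--handles along disjoint curves $C_1,\dots,C_m\subset F\times1$, let $\Sigma$ be its upper boundary, and let $\Phi\colon W\to K$ extend $u|_F$. Suppose that each $C_i$ bounds a disk $D_i$ in $X$ with $q(C_i,D_i)=0$. Then there is an embedding $e\colon\Sigma\to X_m$ with $e_*[\Sigma]=[F]$ and $ue\simeq\Phi|_\Sigma$.
\end{lem}

\begin{proof}
Along each $C_i$ choose $n$ with $(D_i)_n\cdot F=0$. Let $c_i$ be the push--off of $C_i$, with the normal framing $(v,n,n')$. Since $q(C_i,D_i)=0$, Lemma~\ref{surgery} applies to $c_i$. The disks can be assumed to miss the other circles, so we may do the $m$ surgeries one after another. We obtain $X_m$, with $F$ still embedded and with $[F]$ and the homotopy class of $u|_F$ unchanged.

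The annulus from $C_i$ to $c_i$ meets the boundary of $c_i\times D^3$ in a circle $S^1\times\{p\}$. Capping it with $D^2\times\{p\}$ gives an embedded disk which meets $F$ only in $C_i$. The field $v$ extends over this disk as a normal field, given on $D^2\times\{p\}$ by a constant tangent vector of $S^2$. These disks are disjoint. Compressing $F$ along them gives a map $W\to X_m$ whose restriction $e$ to $\Sigma$ is an embedding homologous to $F$. Up to homotopy, $W$ is $F$ with 2--cells attached, and $\pi_2(K)=0$. Hence the composition $W\to X_m\to K$ is homotopic to $\Phi$.
\end{proof}

We shall apply this to the \emph{resolution} of a generic immersion $f\colon\Sigma\to X$. Near a double point $x$, choose complex coordinates in which the two oriented sheets are the axes, and replace them by the annulus $z_1z_2=\epsilon^2$. (The coordinates may reverse the orientation of $X$, which does not affect $q$.) The result is an embedded surface $F$ homologous to $f$. It is the upper boundary of an oriented bordism $W_f$, which consists of $\Sigma\times I$ and one 1--handle for each double point. The map $f$ and the inclusion of $F$ extend to a map $W_f\to X$ which sends each handle into its coordinate ball. The belt circle of the handle at $x$ is the boundary $C_x$ of the disk $D_x=\{(z,\bar z):|z|\le\epsilon\}$.

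\begin{lem}\label{hopf}
We have $q(C_x,D_x)=1$.
\end{lem}

\begin{proof}
Take $t=(iz,-i\bar z)$, $v=it$, $n=-(z,\bar z)$ and $n'=in$. Then $D_n$ is a smaller concentric disk and misses $F$. The complex determinant of $(t,n)$ is constant, so the framing extends over $D_x$.
\end{proof}

\section{Some twisted spin bordism groups}\label{bordism}

Throughout this section we fix a class $w\in H^2(\Pi;\Z_2)$. Our goal is Proposition~\ref{kernel}, which describes the bordism classes of null--homologous surfaces. It could be extracted from the spectral sequence of Teichner \cite{Te}, but we give a direct argument because we need the resulting invariant in geometric form.

The fibre of $w_2\colon BSO\to K(\Z_2,2)$ is 3--connected and $K$ is 4--dimensional. So there is an oriented vector bundle $E\to K$ with $w_2(E)=w$. If $w=0$, we take $E$ to be trivial.

\begin{defn}
A \emph{$w$--structure} on an oriented manifold $M$ with a map $\phi\colon M\to K$ is a spin structure on $TM\oplus\phi^*E$. We write $\Omega_n$ for the bordism group of closed $n$--manifolds with maps to $K$ and $w$--structures, and $\cN$ for the kernel of $\Omega_2\to H_2(\Pi;\Z)$.
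\end{defn}

We use freely that the oriented bordism groups of $K$ agree with $H_*(\Pi;\Z)$ in degrees at most three, and that oriented 3--manifolds are spin. Multiplication by the non--bounding spin circle defines a homomorphism $\eta\colon\Omega_1\to\cN$ with $2\eta=0$. Let $\iota\in\Omega_1$ be the class of the non--bounding circle with a constant map. As $K$ is connected, every element of $\Omega_1$ is represented by a single circle.

\begin{lem}\label{circles}
If $y\in\Omega_1$ has image zero in $H_1(\Pi;\Z_2)$, then $\eta(y)$ is $0$ or $\eta(\iota)$.
\end{lem}

\begin{proof}
Every loop carries a $w$--structure, so $\Omega_1\to H_1(\Pi;\Z)$ is onto. A circle in the kernel bounds a connected oriented surface over $K$. Remove a disk on which the map is constant. The structure extends over the rest, so the circle represents $0$ or $\iota$. It follows that $y\in2\Omega_1+\{0,\iota\}$.
\end{proof}

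Let $W$ be a compact oriented 3--manifold with a map $\Phi\colon W\to K$ and a $w$--structure on $\partial W$. The obstruction to extending the structure is a class $o\in H^2(W,\partial W;\Z_2)$. We put
\[
\theta(W)=\Phi_*\PD(o)\in H_1(\Pi;\Z_2).
\]

\begin{lem}\label{link}
There is a $y\in\Omega_1$ with image $\theta(W)$ in $H_1(\Pi;\Z_2)$ such that $[\partial W]=\eta(y)$.
\end{lem}

\begin{proof}
Represent $\PD(o)$ by an oriented link $\Lambda$ in the interior of $W$. Let $P$ be the oriented 2--plane bundle with a transverse section whose zero set is $\Lambda$. The section trivialises $P$ off $\Lambda$, and the relative class $w_2(P)$ is $o$. So the given structure extends to a spin structure on $TW\oplus\Phi^*E\oplus P$. This gives a $w$--structure on $W\setminus\Lambda$. It extends over no meridian disk, since the section has degree one on each meridian.

We may assume that $\Phi$ factors through $\Lambda$ on a tubular neighbourhood $\Lambda\times D^2$. The structure on $\Lambda\times S^1$ is then the product of some $w$--structure on $\Lambda$ with the non--bounding structure on $S^1$. The exterior of $\Lambda$ is the required bordism.
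\end{proof}

If $W$ is closed, then $o=\Phi^*w$, and hence $\theta(W)=w\cap\Phi_*[W]$. Every element of $\cN$ is of the form $[\partial W]$. If two choices of $W$ are glued to the ends of a bordism with $w$--structure, the obstructions add. We therefore obtain a well defined homomorphism
\[
\theta\colon\cN\longrightarrow H_1(\Pi;\Z_2)/\bigl(w\cap H_3(\Pi;\Z)\bigr),\qquad[\partial W]\longmapsto\theta(W).
\]
Taking $W=\Sigma\times I$ shows that for a $w$--structure $\sigma$ on $(\Sigma,\phi)$ and $b\in H^1(\Sigma;\Z_2)$,
\begin{equation}\label{twist}
\theta\bigl([\Sigma,\phi,\sigma+b]-[\Sigma,\phi,\sigma]\bigr)=\phi_*\PD(b).
\end{equation}

The next lemma is the reason why no Arf invariant appears in the third part of Theorem~\ref{main}.

\begin{lem}\label{torus}
If $w\ne0$, then $\eta(\iota)=0$.
\end{lem}

\begin{proof}
There is a closed connected surface $N$, possibly non--orientable, with a map $\psi\colon N\to K$ such that $\psi^*w\neq0$. We may assume that $\psi$ is constant on a disk $D$. The oriented bundle
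\[
V=TN\oplus\det TN\oplus\psi^*E
\]
has $w_2(V)=w_2(N)+w_1(N)^2+\psi^*w=\psi^*w$. Thus $V$ has a spin structure over $N_0=N\setminus\operatorname{int}D$, and this structure does not extend over $D$.

Let $p\colon W\to N$ be the unit tangent bundle. Its vertical tangent bundle is $p^*\det TN$, so $TW\oplus(\psi p)^*E\cong p^*V$. Hence $p^{-1}(N_0)$ is oriented and has a $w$--structure. Its boundary is the torus $\partial D\times S^1$ with a constant map to $K$ and a product structure. The structure on $\partial D$ is non--bounding because it does not extend over $D$. The structure on the fibre is given by the invariant framing of $TS^1$, and so it is non--bounding as well. Therefore the boundary represents $\eta(\iota)$.
\end{proof}

If $w=0$, a $w$--structure is a spin structure. Recall from \cite{Jo} that spin structures $\sigma$ on $\Sigma$ correspond bijectively to quadratic refinements $q_\sigma$ of the intersection form on $H_1(\Sigma;\Z_2)$, where $q_\sigma$ vanishes on a simple closed curve if and only if the induced structure bounds. The Arf invariant is a spin bordism invariant, and
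\begin{equation}\label{arf}
\Arf(\sigma+b)=\Arf(\sigma)+q_\sigma(\PD(b)).
\end{equation}
Each $a\in H^1(\Pi;\Z_2)$ thus defines a homomorphism
\[
\Arf_a\colon\Omega_2\to\Z_2,\qquad[\Sigma,\phi,\sigma]\mapsto\Arf(\sigma+\phi^*a).
\]

\begin{prop}\label{kernel}
\mbox{}
\begin{enumerate}
\item Every element of $\cN$ is represented by a torus whose map to $K$ factors through a circle.
\item If $w\ne0$, then $\theta$ is injective.
\item If $w=0$, then an element of $\cN$ on which all $\Arf_a$ vanish is zero.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{link}, $\cN=\eta(\Omega_1)$. This proves the first statement.

Suppose that $\delta=[\partial W]$ and $\theta(\delta)=0$. After adding a closed component to $W$, we have $\theta(W)=0$ in $H_1(\Pi;\Z_2)$. By Lemmas~\ref{link} and~\ref{circles}, $\delta$ is $0$ or $\eta(\iota)$. The second statement now follows from Lemma~\ref{torus}.

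Finally let $w=0$ and $\delta=\eta(y)$, where $y$ is a loop $\gamma$ with a spin structure. Put $\epsilon=0$ if this structure bounds and $\epsilon=1$ otherwise. Then $\Arf_a(\delta)=\epsilon+\langle a,\gamma\rangle$. If this vanishes for all $a$, then $\gamma$ is zero in $H_1(\Pi;\Z_2)$, so $\delta$ is $0$ or $\eta(\iota)$. The latter is impossible, since $\Arf_0(\eta(\iota))=1$.
\end{proof}

\section{The proofs of Theorem~\ref{main} and Theorem~\ref{genus}}\label{proofs}

We first attach a bordism class to a spherically characteristic class $\xi$, and show that it decides which maps are stably realisable. Let $w=w(\xi)$. Let $L\to X$ be the oriented 2--plane bundle with Euler class $\PD(\xi)$, and choose a bundle $L^\perp$ together with a trivialisation of $L\oplus L^\perp$. The bundle
\[
TX\oplus u^*E\oplus L^\perp
\]
has vanishing $w_2$. Fix a spin structure $\mathfrak s$ on it.

If $F$ is the zero set of a transverse section of $L$, then $TX|_F=TF\oplus L|_F$. So $\mathfrak s$ induces a $w$--structure $\sigma_F$ on $(F,u|_F)$. The same construction applies to zero sets in $X\times I$. Any two sections are homotopic, and hence the class
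\[
\beta=[F,u|_F,\sigma_F]\in\Omega_2
\]
does not depend on the section. The bundles pull back to $X_k$, and $\mathfrak s$ extends uniquely. This does not change $\beta$, as we see by using a section without zeros on the balls where the connected sums are formed.

An oriented submanifold of codimension two is the zero set of a transverse section of a 2--plane bundle, whose Euler class is dual to the submanifold. This has two consequences. First, every embedded surface representing $\xi$ is the zero set of a transverse section of $L$. Second, if an oriented bordism in $X\times I$ starts at the zero set of such a section, then the section extends to a transverse section of $L\times I$ whose zero set is that bordism.

\begin{lem}\label{compare}
Let $F$ be the zero set of a transverse section of $L$, and let $C\subset F$ be a simple closed curve bounding a disk $D$ in $X$. Attach a 2--handle to $F\times I$ along $C$, and extend $u|_F$ over it in any way. Then $\sigma_F$ extends over the handle if and only if $q(C,D)=0$.
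\end{lem}

\begin{proof}
As $\pi_2(K)=0$, we may assume that the core of the handle is mapped by $u\circ D$. Choose $n$ with $D_n\cdot F=0$. Along the push--off of $C$, the section of $L$ corresponds to $n$. So the framing $(n,n')$ of $L|_C$ extends over $D$. Use this extension to trivialise $L$, and hence stably $L^\perp$, over $D$. Trivialise $u^*E$ over $D$ as well.

Now $\mathfrak s$ becomes the unique spin structure on $TX|_D$, and $\sigma_F$ becomes a spin structure on $TF|_C$. The latter agrees with the one given by the framing $(t,v)$ if and only if $w_2(D,(t,v,n,n'))=0$. The structure which extends over the handle is the one \emph{not} given by $(t,v)$. Thus $\sigma_F$ extends if and only if $w_2(D,(t,v,n,n'))=1$, which means that $q(C,D)=0$.
\end{proof}

\begin{prop}\label{criterion}
A map $f\colon\Sigma\to X$ representing $\xi$ is stably realisable if and only if there is a $w$--structure $\sigma$ on $(\Sigma,uf)$ with $[\Sigma,uf,\sigma]=\beta$.
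\end{prop}

\begin{proof}
If $e$ realises $f$, then $e(\Sigma)$ is the zero set of a section of $L$ over $X_k$. Its induced structure represents $\beta$, and $ue\simeq uf$.

Conversely, suppose that $\sigma$ exists. Let $F\subset X$ be a connected zero set, and let $(W,\Phi,\sigma_W)$ be a bordism from $(F,u|_F,\sigma_F)$ to $(\Sigma,uf,\sigma)$. After forming connected sums we may assume that $W$ is connected. Then $W$ is obtained from $F\times I$ by attaching 1--handles and then 2--handles. Let $W_1$ be the union of $F\times I$ and the 1--handles, and let $F_1$ be its upper boundary.

Since $u$ is an isomorphism on fundamental groups, we can choose disjoint arcs in $X$ with the following properties. They meet $F$ only in their end points, these are the feet of the 1--handles, and their images under $u$ are homotopic relative to the end points to the images of the cores under $\Phi$. Attach tubes to $F$ along these arcs, compatibly with the orientation. The trace is an embedding $j\colon W_1\to X\times I$ with $j(F_1)\subset X\times1$ and $uj\simeq\Phi|_{W_1}$ relative to $F$. Its image is the zero set of a section extending the given one. So $W_1$ receives a second $w$--structure, which agrees with $\sigma_W$ on $F$.

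The two structures differ by an element of $H^1(W_1,F;\Z_2)$, and this group has a basis dual to the cores of the 1--handles. Consider the diffeomorphism of $W_1$ which is supported in one handle $D^1\times D^2$ and rotates the disks $\{s\}\times D^2$ through a full turn as $s$ runs through $D^1$. It fixes $F\times I$ and all cores, so composing $j$ with it preserves the homotopy class of $uj$ relative to $F$. Its derivative along the core of that handle is the generator of $\pi_1(SO(3))$. Hence it changes the induced structure by the corresponding basis element. After composing $j$ with some of these diffeomorphisms, the two structures agree.

We now have an embedded surface $F_1\subset X$ representing $\xi$ with $u|_{F_1}\simeq\Phi|_{F_1}$, whose induced structure extends over the 2--handles of $W$. The attaching curves are null--homotopic in $K$, so they bound disks in $X$. By Lemma~\ref{compare}, $q$ vanishes on these disks. Lemma~\ref{compress} gives an embedding which realises $f$.
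\end{proof}

In the characteristic case, the Arf invariants of $\beta$ are given by Rokhlin's formula. We use it in the form of \cite[Theorem 1]{FK}: for a characteristic surface $F$ in a simply connected 4--manifold $X$, the quadratic form $q$ has Arf invariant $\frac18(F\cdot F-\sign(X))\bmod2$.

\begin{lem}\label{rokhlin}
If $\xi$ is characteristic, then for every $a\in H^1(\Pi;\Z_2)$,
\[
\Arf_a(\beta)\equiv\tfrac18\bigl(\xi\cdot\xi-\sign(X)\bigr)\bmod2.
\]
\end{lem}

\begin{proof}
Changing $\mathfrak s$ by $u^*a$ changes $\sigma_F$ by the restriction of $u^*a$. As $\mathfrak s$ was arbitrary, it suffices to treat $a=0$. Choose circles in $X\setminus F$ which generate $\Pi$. Near them the section trivialises $L$, so $\mathfrak s$ is a spin structure on $TX$. Do surgery on the circles, with the framings for which this structure extends. The result is simply connected and contains $F$ as a characteristic surface. The signature, the number $F\cdot F$ and the structure $\sigma_F$ are unchanged. By Lemma~\ref{compare}, $q_{\sigma_F}$ is now the form $q$, and the formula of \cite{FK} applies.
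\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $f$ is a generic immersion. Let $F$ be its resolution and let $W_f$ be the bordism from Section~\ref{disks}.

Suppose first that $\xi$ is ordinary. By \eqref{change}, each curve $C_x$ bounds a disk on which $q$ vanishes. Read from top to bottom, $W_f$ is obtained from $F\times I$ by attaching 2--handles along these curves. So Lemma~\ref{compress} shows that $f$ is stably realisable.

From now on let $\xi$ be spherically characteristic. As $F$ has a $w$--structure, $\langle w,u_*\xi\rangle=0$. Since $\Sigma$ is connected, $(\Sigma,uf)$ also has $w$--structures. For each of them put
\[
\delta(\sigma)=\beta-[\Sigma,uf,\sigma]\in\cN.
\]
By Proposition~\ref{criterion}, we must decide whether $\delta(\sigma)=0$ for some $\sigma$.

Let $w\neq0$. We compute $\theta(\delta(\sigma))$ using $W_f$. The group $H_1(W_f;\Z_2)$ is the direct sum of $H_1(\Sigma;\Z_2)$ and one copy of $\Z_2$ for each double point $x$. That copy is generated by a loop which runs once over the handle at $x$ and maps to $\gamma_x$. The coefficient of this loop in $\PD(o)$ is the value of $o$ on the cocore of the handle, which is the obstruction to extending $\sigma_F$ over the cocore. By Lemmas~\ref{compare} and~\ref{hopf}, it equals $1$. Therefore $\theta(W_f)$ represents $\mu_s(f)$. By \eqref{twist}, the elements $\theta(\delta(\sigma))$ fill out a whole coset of the image of $H_1(\Sigma;\Z_2)$ as $\sigma$ varies. So one of them is zero if and only if $\mu_s(f)$ is represented by an element of $w\cap H_3(\Pi;\Z)$. As $\theta$ is injective, this proves the third statement.

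Let $w=0$, and put $\kappa=\frac18(\xi\cdot\xi-\sign(X))\bmod2$. By Proposition~\ref{kernel} and Lemma~\ref{rokhlin}, $\delta(\sigma)=0$ if and only if $\Arf(\sigma+f^*a)=\kappa$ for all $a\in H^1(X;\Z_2)$. By \eqref{arf}, this is equivalent to
\begin{equation}\label{cond}
\Arf(\sigma)=\kappa\quad\text{and}\quad q_\sigma|_U=0,\qquad\text{where }U=\PD\bigl(f^*H^1(X;\Z_2)\bigr).
\end{equation}
The dimension $\rho$ of $U$ is the rank of $f_*$. For $a,b\in H^1(X;\Z_2)$, Wu's formula and the orientability of $X$ give
\[
\langle ab,\xi\rangle=\langle w_2(X)\,ab,[X]\rangle=\langle a^2b^2,[X]\rangle=\langle Sq^1(ab^2),[X]\rangle=0.
\]
So $U$ is isotropic and $\rho\le g$. Choose a symplectic basis $x_1,y_1,\dots,x_g,y_g$ of $H_1(\Sigma;\Z_2)$ such that $x_1,\dots,x_\rho$ span $U$. The values of $q_\sigma$ on this basis can be prescribed freely, and
\[
\Arf(\sigma)=\sum_{i=1}^g q_\sigma(x_i)\,q_\sigma(y_i).
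\]
The condition $q_\sigma|_U=0$ says that $q_\sigma(x_i)=0$ for $i\le\rho$. It forces $\Arf(\sigma)=0$ if $\rho=g$, and allows both values if $\rho<g$. Hence \eqref{cond} can be satisfied if and only if $\kappa=0$ or $\rho<g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus}]
Composing an embedding in $X_k$ with the collapse map gives a map to $X$ which it realises. Hence $g_0(\xi)\le g_s(\xi)$, with equality if and only if some map of genus $g_0(\xi)$ representing $\xi$ is stably realisable.

For the upper bound, let $f\colon\Sigma\to X$ be a map of genus $g_0(\xi)$ representing $\xi$. If $\xi$ is ordinary, then $f$ is stably realisable. Otherwise choose a $w$--structure $\sigma$. By Proposition~\ref{kernel}, $\delta(\sigma)$ is represented by a torus whose map to $K$ factors through a circle. Lift this circle to $X$. We obtain a null--homologous map $h\colon T^2\to X$, and the connected sum $f\#h$ carries a $w$--structure representing $\beta$. By Proposition~\ref{criterion}, it is stably realisable.

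If $\Sigma_g$ has genus $g$, the class of $\Sigma_g\times\{p\}$ in $\Sigma_g\times S^2$ has $g_0=g_s=g$. Three times a generator of $H_2(\CP^2;\Z)$ has $g_0=0$ and $g_s=1$. The remaining cases are provided by Example~\ref{sharp}.
\end{proof}

\begin{exmp}\label{sharp}
Let $g\ge1$ and let $X$ be the connected sum of $g$ copies of $T^2\times S^2$. Write $T_i$ and $S_i$ for the classes of the factors, and put $\xi=2(T_1+\dots+T_g)+2S_1$. This class is characteristic, with $\xi\cdot\xi=8$ and $\sign(X)=0$. A connected sum of double coverings of tori and a sphere shows that $g_0(\xi)\le g$.

The form $(a,b)\mapsto\langle ab,\xi\rangle$ on $H^1(X;\Z)=\Z^{2g}$ is twice a unimodular form. If $f\colon\Sigma\to X$ represents $\xi$, this form is the pullback under $f^*$ of the cup product form of $\Sigma$. So $\Sigma$ has genus at least $g$. If the genus is $g$, then $f^*$ has determinant $\pm2^g$, and its rank mod 2 is at least $g$. By Theorem~\ref{main}, $f$ is not stably realisable. Thus $g_0(\xi)=g$ and $g_s(\xi)=g+1$.
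\end{exmp}

\begin{proof}[Proof of Corollary~\ref{conj}]
By Theorem~\ref{main} we only need to consider spherically characteristic classes with $w\ne0$. Replacing $X$ by $X_k$, we may assume that there is a $\pi_1$--null surface $F\subset X$ representing $\xi$. It lifts to the universal covering, where it is homologous to a sphere. Let $f\colon S^2\to X$ be the projection of that sphere. In every double covering, the two lifts of $f$ are homologous to the two lifts of $F$, which are disjoint. By Lemma~\ref{cover}, $\mu_s(f)=0$, and so $f$ is stably realisable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{htpy}]
The conditions in Theorem~\ref{main} involve only $w_2(X)$, homomorphisms induced by $f$ and $u$, and the intersection forms of $X$ and of its double coverings. All of these are preserved by orientation preserving homotopy equivalences.
\end{proof}

The following computation shows both obstructions at work.

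\begin{exmp}\label{ruled}
Let $X=\Sigma_h\times S^2$ with $h\ge1$, and let $\xi=m[\Sigma_h]+n[S^2]$. If $m=0$, then $\xi$ is represented by an embedded sphere. We claim that for $m\ne0$,
\[
g_s(\xi)=|m|(h-1)+1+\epsilon,
\]
where $\epsilon=1$ if $4\nmid n$ and $|m|=2$, or if $4\nmid n$, $h=1$ and $m\equiv2\bmod4$, and where $\epsilon=0$ in all other cases.

We may assume that $m>0$. A map of degree $m$ to $\Sigma_h$ is homotopic to a pinch followed by a branched covering \cite{Ed}. Hence $g_0(\xi)=m(h-1)+1$, and the first component $p$ of any map $f$ of this genus representing $\xi$ is homotopic to an unbranched covering.

If $m$ is odd, then $\xi$ is ordinary. If $m$ and $n$ are even, then $\xi$ is characteristic and $\xi\cdot\xi=2mn$. If $m$ is even and $n$ is odd, then $w\neq0$ and $H_3(\Pi;\Z)=0$. In this last case, Lemma~\ref{cover} gives $\langle a,\mu_s(f)\rangle\equiv mn/2$ for every non--zero $a$ in the kernel of $p^*$ on $H^1(\Sigma_h;\Z_2)$. So there is no obstruction unless $m\equiv2\bmod4$ and $4\nmid n$, which we now assume.

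If $m=2$ or $h=1$, then $p^*$ has a one--dimensional kernel and rank $2h-1=g_0(\xi)$. So every $f$ is obstructed, whether $n$ is even or odd. If $m\ge6$ and $h\ge2$, choose $p$ with the full symmetric group as monodromy. It does not factor through a double covering, so $p^*$ is injective, of rank $2h<g_0(\xi)$. This $f$ is stably realisable, and the claim follows.
\end{exmp}

\section{The number of stabilisations}\label{number}

The proof of Theorem~\ref{one} combines Norman's trick \cite{No} with the construction of a dual sphere by one stabilisation. The latter was used in the simply connected case by Auckly, Kim, Melvin, Ruberman and Schwartz \cite{AKMRS}; see also \cite{Zh}.

\begin{proof}[Proof of Theorem~\ref{one}]
Let $\omega$ be a spherical dual. We may assume that $\omega\cdot\omega$ is even. Indeed, if it is odd, choose a spherical class $x$ with $x\cdot x+x\cdot\xi$ odd, and replace $\omega$ by $x+(1-x\cdot\xi)\omega$.

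Make the given map $f$ a generic immersion, and add local kinks so that the signs of its double points sum to zero. Let $D_0$ be a small normal disk of $f$ with $D_0\cdot f=1$, and give $c=\partial D_0$ the normal framing $\tau$ induced by $D_0$. Let $D$ be obtained by tubing $D_0$ into a sphere representing $-\omega$. Then $D\cdot f=0$ and $w_2(D,\tau)=1+\omega\cdot\omega=1$. By Lemma~\ref{surgery}, surgery on $c$ gives $X_1$ and changes neither the homology class of $f$ nor the homotopy class of $uf$.

In $X_1$, the disk $D_0$ is capped off to an embedded sphere $G$ which meets $f$ in one point. By the choice of $\tau$, the normal bundle of $G$ is trivial. Remove each double point by tubing one sheet into a parallel copy of $G$, along an arc which starts in the other sheet and runs in $f(\Sigma)$ to that copy. The arcs can be chosen disjoint, so the result is an embedding of $\Sigma$. It induces the same homomorphism on fundamental groups as $f$. A double point of sign $\pm1$ changes the homology class by $\mp[G]$, and these changes cancel.
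\end{proof}

The stabilisation cannot be omitted: by Kuga's theorem \cite{Ku}, the class $(2,3)$ in $S^2\times S^2$ is not represented by a smoothly embedded sphere. Neither hypothesis can be omitted either.

The class of degree $2j$ in $\CP^2$ is ordinary. By Rokhlin's inequality \cite{Ro}, a sphere representing it in $\CP^2\#k(S^2\times S^2)$ requires $k\ge j^2-1$.

The class $\xi=(8j+1,1)$ in $X=\CP^2\#\overline{\CP}{}^2$, with $j\geq1$, is characteristic and has a spherical dual. It has stable genus zero, since $N=\xi\cdot\xi$ is a multiple of $16$. Given a sphere in $X_k$ representing $\xi$, blow up $N-1$ of its points and then blow it down. The result is a spin manifold with signature $-N$ and $b_2=2k+N$. Furuta's $10/8$--theorem \cite{Fu} gives $k\ge N/8$.

\section{The topological case}

In this section $X$ is a topological 4--manifold and embeddings are locally flat. We use three facts from \cite[Chapters 8 and 9]{FQ}. The complement of a point in $X$ is smoothable. Locally flat surfaces have normal bundles. A compact connected 4--manifold with vanishing Kirby--Siebenmann invariant $\ks$ becomes smoothable after stabilisation. By the first fact, $\mu_s$ is defined as before, and Lemmas~\ref{cover} and~\ref{surgery} remain true.

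\begin{thm}\label{top}
Theorems~\ref{main} and~\ref{genus} hold for topological 4--manifolds and locally flat embeddings, provided that the congruence is replaced by
\[
\xi\cdot\xi\equiv\sign(X)+8\ks(X)\bmod16.
\]
\end{thm}

\begin{proof}
As in \cite{B1}, we reduce to the smooth case. The conditions of Theorem~\ref{main}, with the new congruence, are unaffected by adding $S^2\times S^2$ or the $E_8$--manifold to $X$, and so is $g_0$. Stable realisability is also unaffected by adding $E_8$. One implication is clear. For the other, add a copy of $\overline{E}_8$ away from the surface, and use that $E_8\#\overline E_8$ is homeomorphic to $\#8(S^2\times S^2)$ by Freedman's classification \cite[Section 10.1]{FQ}. We may therefore assume that $\ks(X)=0$.

Some $X_t$ is then smoothable. This shows that the conditions are sufficient and that $g_s\le g_0+1$. Conversely, suppose that a locally flat surface $F\subset X_k$ realises $f$. A tubular neighbourhood of $F$ is smooth, so by additivity the exterior of $F$ has $\ks=0$. It becomes smoothable after further stabilisations. We obtain a smooth structure on some $X_l$ in which $F$ is smooth, and Theorem~\ref{main} shows that the conditions hold.
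\end{proof}

Finally, the dependence of $k$ on $\xi$ found at the end of Section~\ref{number} disappears for classes with a spherical dual if $\Pi$ is good in the sense of \cite{FQ}. Finite groups and solvable groups are good. The idea of moving a stable embedding back by surgery is that of Lee and Wilczy\'nski \cite{LW}.

\begin{thm}\label{destab}
Suppose that $\Pi$ is good and generated by $r$ elements, and that $\xi$ has a spherical dual. Then every stably realisable map representing $\xi$ is realised by a locally flat embedding in $X_r$.
\end{thm}

We need two results about manifolds with good fundamental group. The first is that compact 5--dimensional s--cobordisms are topological products \cite[Theorem 7.1A]{FQ}. The second is the sphere embedding theorem of Freedman and Quinn, in the form of \cite[Theorem B]{PRT}. Let $Z$ be a connected oriented 4--manifold with good fundamental group and equivariant intersection form $\lambda$. Suppose that classes $a_j,b_j\in\pi_2(Z)$ satisfy
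\begin{equation}\label{hyp}
\lambda(a_i,a_j)=\lambda(b_i,b_j)=0,\qquad\lambda(a_i,b_j)=\delta_{ij}.
\end{equation}
Then the $a_j$ are represented by disjoint locally flat spheres with trivial normal bundles, and these have geometrically dual immersed spheres.

\begin{proof}[Proof of Theorem~\ref{destab}]
Let $F\subset X_k$ realise the given map. Tubing a normal disk of $F$ into the negative of a spherical dual shows that a meridian bounds a disk $D$ with $D\cdot F=0$. Apply Lemma~\ref{surgery} to this meridian, with the framing for which $w_2(D,\tau)=1$. After increasing $k$ by one, we may thus assume that the meridian is null--homotopic in the complement of $F$.

Put $M=X_k\#r(S^2\times S^2)$. Let $a_j,b_j\in\pi_2(M)$, $j\le k$, be the factors of the first $k$ summands, and let $e_i,e_i'$, $i\le r$, be the factors of the new ones. Let $H\subset\Pi$ be the image of $\pi_1(F)$, and let $h_1,\dots,h_r$ generate $\Pi$. The components of the preimage $\tilde F$ of $F$ in the universal covering $\tilde M$ correspond to the cosets in $\Pi/H$. Counting intersections with these components gives a $\Z[\Pi]$--linear map
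\[
\ell\colon\pi_2(M)=H_2(\tilde M;\Z)\longrightarrow H_2(\tilde M,\tilde M\setminus\tilde F;\Z)=\Z[\Pi/H].
\]

For each $i$, tube $F$ into two oppositely oriented parallel copies of $e_i$. We choose the tubes so that the new surface, which we still call $F$, satisfies
\[
\ell(e_i')=h_iH-H.
\]
The homology class of $F$ and its homomorphism to $\Pi$ are unchanged. The tubes can avoid a null--homotopy of the meridian, so $Z=M\setminus F$ has fundamental group $\Pi$. By Hurewicz's theorem and the exact sequence of the pair $(\tilde M,\tilde M\setminus\tilde F)$, the image of $\pi_2(Z)$ in $\pi_2(M)$ is the kernel of $\ell$.

The elements $h_i-1$ generate the augmentation ideal of $\Z[\Pi]$ as a left ideal. So the $\ell(e_i')$ generate the kernel of the augmentation $\Z[\Pi/H]\to\Z$. This kernel contains $\ell(a_j)$ and $\ell(b_j)$, because $\xi\cdot a_j=\xi\cdot b_j=0$. We can therefore add $\Z[\Pi]$--linear combinations of the $e_i'$ to $a_j$ and $b_j$ to obtain classes $a_j^\sharp$ and $b_j^\sharp$ in the kernel of $\ell$. The $e_i'$ are orthogonal to themselves, to each other and to all $a_j$ and $b_j$. Hence the new classes satisfy \eqref{hyp}, and $\lambda(a_i^\sharp,b_j)=\delta_{ij}$. By the sphere embedding theorem, the $a_j^\sharp$ are represented by disjoint framed spheres $S_j\subset Z$ with geometric duals.

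Surgery on the standard spheres $b_j$ turns $M$ into $X_r$. Surgery on the $S_j$ turns $M$ into a manifold $Y$ which contains $F$. Glue the two traces along $M$ to obtain a cobordism $V$ from $X_r$ to $Y$. It has $k$ trivially attached 2--handles with belt spheres $b_j$, and $k$ 3--handles attached along the $S_j$. The incidence matrix over $\Z[\Pi]$ is the identity, and the geometric duals show that $\pi_1(Y)\to\pi_1(V)$ is an isomorphism. So $V$ is an s--cobordism, and hence a product.

The product structure carries $F\subset Y$ to a locally flat surface in $X_r$ which is homotopic in $V$ to $F\subset M$. Since $X_r\to V$ is a homotopy equivalence, this surface has the homology class $\xi$ and the same homomorphism to $\Pi$ as $F$.
\end{proof}

For $r=0$, Theorems~\ref{top} and~\ref{destab} recover the known minimal genus of primitive classes in simply connected manifolds \cite{LW}. We do not know whether the bound $r$ is best possible in general.

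\end{document}
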